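\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[framemethod=TikZ]{mdframed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Rev}{\mathcal R}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\uv}{\mathbf e}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Causal inference using invariance under feedback:\\ identification from steady states and confidence sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the direct causes of a variable be found when the variable acts back on them? Suppose that a target and $p$ predictors form a nonlinear stochastic dynamical system, and that we only see snapshots of its steady state in several environments. We prove that for every smooth system with additive noise that is stable at large distances, the observational distribution and $p+1$ randomly shifted environments determine all causal mechanisms. The target need not be intervened on. No parametric form, acyclicity, sparsity or faithfulness is assumed, and the number of environments cannot be lowered. For systems with known decay and bounded interactions, the shifts may be unknown and the noise may be confounded. In this class we also characterise the knockout designs that identify every system; the observational distribution and one knockout per predictor are enough. The results yield confidence sets for the direct causes that are valid in finite samples and contain all of these causes in large samples.
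\end{abstract}

\section{Introduction}

Peters, B\"uhlmann and Meinshausen (2016) infer the direct causes of a target variable from the invariance of its mechanism across environments. Their confidence statements need no faithfulness assumption. In a linear Gaussian acyclic model, they show that one intervention per predictor identifies all direct causes. They leave open whether the approach extends to general feedback models. The question matters for their main application, since gene expression is regulated through nonlinear feedback loops and is usually measured at a steady state.

Later extensions treat linear cyclic equations (Rothenh\"ausler et al., 2015), nonlinear acyclic models (Heinze-Deml et al., 2018), and dynamical systems whose trajectories are observed (Pfister et al., 2019). When only snapshots are available, a natural model for feedback is the stationary distribution of a diffusion, whose drift carries the causal mechanisms (Hansen and Sokol, 2014; Varando and Hansen, 2020; Lorch et al., 2024). Conditional independences say little about such a model (Boege et al., 2025). Lorch et al.\ (2024, Section 4.3) ask to what degree several interventional distributions identify it, and Zweig et al.\ (2025) ask how many are needed.

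The existing answers restrict the drift. For linear drifts there are results from observational data (Dettling et al., 2023) and from interventions (Rohbeck et al., 2024; Salehkaleybar, 2026). Zweig et al.\ (2025) use known shifts to identify linear drifts and, in the limit of vanishing noise, contractive two-layer networks. Schwank and Drton (2026a) identify a nonparametric drift when the graph is known and acyclic. Schwank and Drton (2026b) obtain uniqueness in structured cyclic classes by curvature arguments.

We answer both questions for nonparametric drifts with an unknown and arbitrary graph, at any level of additive noise.

\subsection{Steady-state data from multiple environments}

Let $d=p+1\ge2$ and $X=(X_1,\dots,X_d)$, with target $Y=X_1$. In environment $e$ from a finite set $\E$, the variables evolve as
\begin{equation}\label{sde}
dX(t)=b^e(X(t))\,dt+(2A)^{1/2}\,dW(t),
\end{equation}
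where $W$ is a standard Brownian motion and $A$ is positive definite. We observe independent copies of a vector $X^e$ that follows the stationary distribution of \eqref{sde}.

The drift $b^e$ arises by an intervention from a drift $b$ that is common to all environments. The component $b_j$ is the mechanism of $X_j$, and the direct causes of $X_j$ are
\[
\PA(j)=\{k\ne j:\ b_j\text{ depends on }x_k\}.
\]
The resulting graph may contain any number of cycles, including cycles through $Y$. We write $S^*=\PA(1)$.

\subsection{New contribution}

The main result, Theorem~\ref{thm:shift}, concerns shifts $b^e=b+\theta^e$. For \emph{every} stable system and almost every choice of $p+1$ shifts of the predictors, the $p+2$ stationary distributions determine $b$. They therefore determine the whole graph and the effect of any further intervention. Only the shifts have to be generic, which an experimenter can ensure by drawing them at random. Theorem~\ref{thm:lower} shows that the statement is false with $p+1$ distributions.

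Theorem~\ref{thm:ko} gives a necessary and sufficient condition on knockout designs and involves no exceptional set at all. Theorem~\ref{thm:hidden} allows confounded noise and unknown shifts. Theorem~\ref{thm:conf} turns each identifiability result into a confidence statement.

It is known that the coefficients of a differential equation can be read off from sufficiently many solutions, provided that their derivatives satisfy a rank condition. Bal and Uhlmann (2013) arrange such a condition through boundary data. For snapshots taken over time, Nguyen and Malysheva (2026) formulate one and Yu and Li (2026) verify one for generic initial densities. At a steady state there are no boundary or initial data to choose, and a shift has only finitely many parameters. Our main step is a pointwise lower bound on the score of a non-reversible stationary density (Proposition~\ref{prop:score}). It shows that constant shifts produce the required variation at every point of every stable system.

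\subsection{Organization}

Section~\ref{sec:model} states the assumptions and Section~\ref{sec:conf} constructs the confidence sets. Identifiability under shifts and knockouts is treated in Section~\ref{sec:iden}. Section~\ref{sec:hidden} covers confounding and unknown interventions, and Section~\ref{sec:disc} discusses what remains open. The identifiability results are proved in the appendices.

\section{Assumed invariance of causal mechanisms}\label{sec:model}

A steady state requires some stability. We impose it only at large distances.

\begin{assumption}[Stable system]\label{as:stable}
The drift $b:\R^d\to\R^d$ is smooth, and each of its derivatives of order at least one is bounded. There are a positive definite matrix $Q$ and constants $\kappa>0$, $C_0\geq 0$ such that
\begin{equation}\label{diss}
(x-z)^tQ\,(b(x)-b(z))\le C_0-\kappa|x-z|^2\qquad\text{for all }x,z\in\R^d .
\end{equation}
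\end{assumption}

Some results use the following special case. It is the usual form of a gene regulation model, with linear degradation and saturating production.

\begin{assumption}[Bounded interactions]\label{as:sat}
We have $b(x)=Bx+F(x)$, where all eigenvalues of $B$ have negative real part, and $F$ is smooth and bounded with bounded derivatives.
\end{assumption}

Assumption~\ref{as:sat} implies Assumption~\ref{as:stable}, with $Q$ solving $QB+B^tQ=-I$. Under either assumption, $b$ can agree with any smooth vector field on any given ball. Multiple equilibria, oscillations and chaotic dynamics are thus allowed.

We write $A:H=\tr(AH)$, $\jx=(1+|x|^2)^{1/2}$, and $\uv_k$ for the $k$th unit vector. The following standard fact is the form that invariance takes in this setting.

\begin{prop}\label{prop:inv}
If $b^e$ satisfies Assumption~\ref{as:stable}, then \eqref{sde} has a unique stationary distribution. It has a smooth positive density, and
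\begin{equation}\label{inv}
E\big[A:\nabla^2\varphi(X^e)+b^e(X^e)\cdot\nabla\varphi(X^e)\big]=0\qquad\text{for all }\varphi\in C_c^\infty(\R^d).
\end{equation}
\end{prop}
\begin{proof}
The first claims are part of Lemma~\ref{lem:basic}, and \eqref{inv} follows from It\^o's formula.
\end{proof}

Conditional distributions are in general not invariant. Take $A=I$ and the negative feedback loop $b(x)=(-x_1+x_2,\,-x_1-x_2)$. If $t$ is added to the drift of $X_2$, the stationary distribution is $\mathcal N((t/2,t/2),I)$. The distribution of $Y$ given its direct cause changes with $t$, although the mechanism of $Y$ does not. The example is also unfaithful, as $Y$ and $X_2$ are independent in every environment. It is covered by the results below.

\subsection{Plausible systems and identifiable causal predictors}

A \emph{candidate} $\omega=(\tilde A,\tilde b,(\tilde b^e)_{e\in\E})$ consists of a positive semidefinite matrix and Lipschitz vector fields. It need not be smooth or stable. We write
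\[
L^e_\omega\varphi=\tilde A:\nabla^2\varphi+\tilde b^e\cdot\nabla\varphi,
\]
and $\PA_\omega(1)$ for the direct causes of $Y$ under $\tilde b$. Prior knowledge is expressed by a \emph{model} $\Omega$, a set of candidates that contains the truth $\omega^*=(A,b,(b^e)_{e\in\E})$. If $A$ and the shifts are known, for example, $\Omega$ consists of the candidates with $\tilde A=A$ and $\tilde b^e=\tilde b+\theta^e$.

\begin{defin}
A candidate $\omega\in\Omega$ is \emph{plausible} if $E[L^e_\omega\varphi(X^e)]=0$ for all $e\in\E$ and $\varphi\in C_c^\infty(\R^d)$. The \emph{identifiable causal predictors} are
\[
S(\E)=\bigcap_{\omega\ \mathrm{plausible}}\PA_\omega(1).
\]
The system is \emph{identifiable} if every plausible candidate has $(\tilde A,\tilde b)=(A,b)$.
\end{defin}

By Proposition~\ref{prop:inv} we always have $S(\E)\subseteq S^*$. Equality holds if the system is identifiable.

\section{Estimation of identifiable causal predictors}\label{sec:conf}

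We combine the intersection principle of Peters et al.\ (2016) with the moment conditions \eqref{inv}, which Lorch et al.\ (2024) use for fitting. Suppose that $n$ observations $X^{e,1},\dots,X^{e,n}$ are available in each environment.

In this section $\Omega$ is assumed compact with respect to convergence of $\tilde A$ and locally uniform convergence of the vector fields. By the Arzel\`a--Ascoli theorem, each model in this paper becomes compact under a known bound on $|\tilde A|$, on the Lipschitz constants, on the values at the origin, and on those functions that the model requires to be bounded.

Fix $\varphi_1,\varphi_2,\ldots\in C_c^\infty(\R^d)$ such that every test function is a $C^2$-limit of multiples of the $\varphi_j$ with supports in a common ball. Scale them so that $|L^e_\omega\varphi_j|\le1$ for all $\omega\in\Omega$ and $e\in\E$.

\begin{mdframed}[roundcorner=10pt,frametitle={Method for invariant mechanisms under feedback}]
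\begin{enumerate}[1)]
\item Set $\tau_n=\{2\log(2n|\E|/\alpha)/n\}^{1/2}$.
\item Let $\hat\Omega$ be the set of all $\omega\in\Omega$ such that
\[
\Big|\frac1n\sum_{i=1}^nL^e_\omega\varphi_j(X^{e,i})\Big|\le\tau_n\qquad\text{for all }e\in\E,\ j\le n .
\]
\item Set $\hat S(\E)=\bigcap_{\omega\in\hat\Omega}\PA_\omega(1)$, with $\hat S(\E)=\emptyset$ if $\hat\Omega$ is empty.
\end{enumerate}
\end{mdframed}

\begin{theorem}\label{thm:conf}
For every $n$ and every set of environments,
\[
P[\omega^*\in\hat\Omega]\ge1-\alpha\qquad\text{and}\qquad P[\hat S(\E)\subseteq S^*]\ge1-\alpha .
\]
If $\mathcal K\subseteq\Omega$ is closed and contains no plausible candidate, then $P[\hat\Omega\cap\mathcal K\neq\emptyset]\le Ce^{-cn}$ for some $C,c>0$ that do not depend on $n$. In particular, if the system is identifiable, then
\[
P[\hat S(\E)=S^*]\ge1-\alpha-Ce^{-cn}.
\]
\end{theorem}

\begin{proof}
At $\omega^*$, each of the $n|\E|$ averages has mean zero and summands in $[-1,1]$. Hoeffding's inequality and a union bound give the first statement, which implies the second.

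For each $\omega\in\mathcal K$ there are $e$ and $j$ with $3\delta:=|E\,L^e_\omega\varphi_j(X^e)|>0$. The candidates $\omega'$ with $\sup|(L^e_{\omega'}-L^e_\omega)\varphi_j|<\delta$ form a neighbourhood of $\omega$. Once $n\ge j$ and $\tau_n<\delta$, this neighbourhood misses $\hat\Omega$ unless the average at $\omega$ deviates from its mean by more than $\delta$. This has probability at most $2e^{-n\delta^2/2}$, and finitely many such neighbourhoods cover $\mathcal K$. For the last claim take $\mathcal K=\{\omega:S^*\not\subseteq\PA_\omega(1)\}$, which is closed.
\end{proof}

The range of $\tilde b_1(x)$ over $\hat\Omega$ is a simultaneous confidence band for the mechanism of $Y$. For an identifiable system, its width on any ball tends to zero in probability. To see this, let $\mathcal K$ consist of the candidates with $|\tilde b-b|\ge\delta$ somewhere on the closed ball.

\subsection{Computational requirements}

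No search over subsets is needed. If $\hat\Omega$ is nonempty, then $k\in\hat S(\E)$ exactly when no member of $\hat\Omega$ has $\tilde b_1$ independent of $x_k$. Suppose that $A$ and the shifts are known and that the bounds are imposed on each component of $\tilde b$. The constraints in step 2 and the pairwise Lipschitz constraints are then linear in the values of $\tilde b$ at the observations and the origin. Any feasible values extend to $\R^d$ with the same Lipschitz constants. Hence $\hat S(\E)$ is obtained from $p+1$ linear feasibility problems of polynomial size.

\section{Identifiability results for feedback systems}\label{sec:iden}

\subsection{Interventions}

\subsubsection{Shift interventions}
Let $\E=\{0,\dots,m\}$ and $b^e=b+\theta^e$, where $\theta^0=0$ is the observational setting. The shifts are taken from one of the spaces
\begin{equation}\label{V}
V=\R^d\qquad\text{or}\qquad V=\{\theta\in\R^d:\theta_1=0\}.
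\end{equation}
In the second case the target is never intervened on. We write $q_\theta$ for the stationary density under the shift $\theta$, and $\xi_\theta=\nabla\log q_\theta$ for its score.

\subsubsection{Knockouts}\label{sec:ko}
Let Assumption~\ref{as:sat} hold with diagonal $B$. In environment $e$, the variables in a set $T_e$ are cut off from their causes. For $k\in T_e$, the function $F_k(x)$ is replaced by a function $g^e_k(x_k)$ that is smooth and bounded with bounded derivatives, for example by zero. The \emph{design matrix} $M\in\{0,1\}^{|\E|\times d}$ has entries $M_{ek}=1\{k\notin T_e\}$.

In the corresponding model, $B$ and the sets $T_e$ are known. The matrix $\tilde A$ is free, and $\tilde F$ and the $\tilde g^e_k$ are arbitrary bounded Lipschitz functions.

\subsection{Identifiability results}\label{sec:res}

\begin{theorem}\label{thm:shift}
Let $b$ satisfy Assumption~\ref{as:stable}, let $V$ be either space in \eqref{V}, and suppose that $A$ and the shifts are known. For Lebesgue-almost every $(\theta^1,\dots,\theta^d)\in V^d$, the system is identifiable from the $d+1=p+2$ environments. In particular,
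\[
S(\E)=\PA(1).
\]
Moreover, any measurable drift of at most linear growth that satisfies \eqref{inv} under the same shifts equals $b$ almost everywhere.
\end{theorem}

The proof rests on the following property of the scores.

\begin{prop}\label{prop:score}
Under Assumption~\ref{as:stable}, for every $x\in\R^d$ and $v\ne0$,
\[
v\cdot\xi_{tv}(x)\to\infty\qquad\text{as }t\to\infty .
\]
\end{prop}

For a reversible system this is immediate, since $\xi_\theta=\xi_0+A^{-1}\theta$. In general there is no formula for $q_\theta$, and $\xi_\theta(x)$ depends on the drift in all of $\R^d$.

When $V=\R^d$, the proposition leads to an explicit reconstruction. At almost every $x$, the vector $b(x)$ is the unique solution of the linear equations
\[
b\cdot(\xi_{\theta^e}-\xi_0)=A:\Big(\frac{\nabla^2q_{\theta^e}}{q_{\theta^e}}-\frac{\nabla^2q_0}{q_0}\Big)-\theta^e\cdot\xi_{\theta^e},\qquad e=1,\dots,d .
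\]
When the target is not shifted, these equations can be singular everywhere, as in the example of Section~\ref{sec:model}. A global argument then removes the remaining direction.

The number of environments in Theorem~\ref{thm:shift} is optimal.

\begin{theorem}\label{thm:lower}
Fix $A$ and linearly independent $\theta^1,\dots,\theta^{d-1}\in\R^d$. There is a drift $b$ satisfying Assumption~\ref{as:sat} with the following property. For every design in a neighbourhood of $(\theta^1,\dots,\theta^{d-1})$, there is a nonzero $c\in C_c^\infty(\R^d,\R^d)$ such that $b+c$ is plausible in all $d$ environments, with the same $A$ and the same shifts. If $\theta^1,\dots,\theta^{d-1}$ do not act on the target, then $c_1\not\equiv0$.
\end{theorem}

\paragraph{Remark.} One cannot leave a second variable unshifted. Let $A=I$, $b(x)=-x$ and $\tilde b(x)=-x+(x_2,-x_1,0,\dots,0)$. Under every shift with $\theta_1=\theta_2=0$, both drifts have stationary distribution $\mathcal N(\theta,I)$. The first has the empty graph, while the second has a feedback loop between $Y$ and $X_2$.

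\medskip
For knockouts, the condition for identifiability involves the design alone.

\begin{theorem}\label{thm:ko}
Consider knockouts as in Section~\ref{sec:ko}.
\begin{enumerate}[(i)]
\item If $M$ has rank $d$, then every system is identifiable, whatever the functions $g^e_k$.
\item If $M$ has rank less than $d$, then there is a system with the empty graph and a plausible candidate in which some variable has all other variables as direct causes.
\end{enumerate}
\end{theorem}

The observational setting together with one knockout of each predictor has rank $d$. This is the design in Theorem 2(i) of Peters et al.\ (2016), which therefore remains sufficient for nonlinear systems with arbitrary feedback. By part (ii), no knockout design with fewer than $d$ environments works for all systems. In contrast, a logarithmic number of experiments is enough for linear cyclic equations (Hyttinen et al., 2013).

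\section{Hidden confounding and unknown interventions}\label{sec:hidden}

A hidden white-noise input that drives several variables produces off-diagonal entries in $A$. We now treat all of $A$ as unknown. Multiplying $A$ and every $b^e$ by the same constant leaves the stationary distributions unchanged, so something must fix the unit of time. In part (i) below this is done by the shifts, and in part (ii) by $B$.

\begin{theorem}\label{thm:hidden}
Consider shift interventions, with $A$ unknown.
\begin{enumerate}[(i)]
\item Let Assumption~\ref{as:stable} hold and let the shifts be known. The system is identifiable for almost every choice of $m=d(d+3)/2$ shifts in $\R^d$.
\item Let Assumption~\ref{as:sat} hold with known $B$, and let the shifts be unknown. The model thus consists of all candidates with $\tilde b(x)-Bx$ bounded and $\tilde b^e=\tilde b+\tilde\theta^e$, where $\tilde\theta^0=0$ and the other $\tilde\theta^e\in\R^d$ are arbitrary. For $V$ as in \eqref{V} and almost every $(\theta^1,\dots,\theta^d)\in V^d$, the system and the shifts are identifiable. The same holds for single-variable shifts $\theta^j=t_j\uv_j$, for almost every $t\in\R^d$.
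\end{enumerate}
\end{theorem}

Part (ii) comes closest to the original setting of invariant prediction. The target is left alone, the analyst knows neither where the interventions act nor how strong they are, and $p+2$ environments still reveal all direct causes. Theorem~\ref{thm:lower} shows that this number is optimal here too.

Some knowledge beyond Assumption~\ref{as:stable} is needed to identify the system from unknown shifts. For $A=I$ and antisymmetric $K$, the drift $(K-I)x$ with shift $(I-K)\theta$ has stationary distribution $\mathcal N(\theta,I)$, whatever $K$ is.

\section{Discussion and Future Work}\label{sec:disc}

Invariance of mechanisms is enough to identify a nonlinear feedback system from finitely many steady states. The number of environments needed is linear in the number of variables, and the guarantees hold for every system in the class.

The results have limits. Feedback is modelled by a diffusion, so they do not apply to cyclic structural equations whose noise is constant in time. The noise is additive, and confounding enters only through its correlations. State-dependent noise and hidden variables with dynamics of their own are not covered. The proofs of Theorems~\ref{thm:ko} and~\ref{thm:hidden} use the tails of the distributions, and we give no bound on the constants in Theorem~\ref{thm:conf}, which may deteriorate quickly with $p$. Finally, it is open whether Assumption~\ref{as:stable} alone identifies the mechanism of the target when the shifts of the predictors are unknown.

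\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bal, G. and Uhlmann, G. (2013). Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions. \emph{Comm. Pure Appl. Math.} 66.
\item Boege, T., Drton, M., Hollering, B., Lumpp, S., Misra, P. and Schkoda, D. (2025). Conditional independence in stationary distributions of diffusions. \emph{Stochastic Process. Appl.}
\item Bogachev, V., Krylov, N., R\"ockner, M. and Shaposhnikov, S. (2015). \emph{Fokker--Planck--Kolmogorov Equations}. AMS.
\item Bogachev, V. and R\"ockner, M. (1995). Regularity of invariant measures on finite and infinite dimensional spaces and applications. \emph{J. Funct. Anal.} 133.
\item Dettling, P., Homs, R., Am\'endola, C., Drton, M. and Hansen, N. R. (2023). Identifiability in continuous Lyapunov models. \emph{SIAM J. Matrix Anal. Appl.} 44.
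\item Gilbarg, D. and Trudinger, N. (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer.
\item Hansen, N. R. and Sokol, A. (2014). Causal interpretation of stochastic differential equations. \emph{Electron. J. Probab.} 19.
\item Heinze-Deml, C., Peters, J. and Meinshausen, N. (2018). Invariant causal prediction for nonlinear models. \emph{J. Causal Inference} 6.
\item Hyttinen, A., Eberhardt, F. and Hoyer, P. (2013). Experiment selection for causal discovery. \emph{J. Mach. Learn. Res.} 14.
\item Khasminskii, R. (2012). \emph{Stochastic Stability of Differential Equations}, 2nd ed. Springer.
\item Lorch, L., Krause, A. and Sch\"olkopf, B. (2024). Causal modeling with stationary diffusions. \emph{AISTATS}. arXiv:2310.17405.
\item Meyn, S. and Tweedie, R. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.
\item Nguyen, N. D. and Malysheva, V. (2026). Beyond gradient flow: identifiability and recovery from distribution snapshots. arXiv:2609.35060.
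\item Peters, J., B\"uhlmann, P. and Meinshausen, N. (2016). Causal inference by using invariant prediction: identification and confidence intervals. \emph{J. R. Stat. Soc. B} 78. arXiv:1501.01332.
\item Pfister, N., Bauer, S. and Peters, J. (2019). Learning stable and predictive structures in kinetic systems. \emph{Proc. Natl. Acad. Sci.} 116.
\item Rohbeck, M. et al. (2024). Bicycle: intervention-based causal discovery with cycles. \emph{CLeaR}.
\item Rothenh\"ausler, D., Heinze, C., Peters, J. and Meinshausen, N. (2015). backShift: learning causal cyclic graphs from unknown shift interventions. \emph{NIPS}.
\item Salehkaleybar, S. (2026). One intervention per component is enough: towards identifiability in linear stochastic dynamics from steady state. arXiv:2609.19955.
\item Schwank, R. and Drton, M. (2026a). Non-parametric recovery of causal diffusion mechanisms from steady-state observations. arXiv:2606.30467.
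\item Schwank, R. and Drton, M. (2026b). Fingerprints of feedback cycles in stationary diffusions. arXiv:2611.11288.
\item Varando, G. and Hansen, N. R. (2020). Graphical continuous Lyapunov models. \emph{UAI}.
\item Yu, P. and Li, Q. (2026). On the identifiability of autonomous stochastic differential equations from time marginals. arXiv:2612.19814.
\item Zweig, A., Lin, Z., Azizi, E. and Knowles, D. (2025). Towards identifiability of interventional stochastic differential equations. arXiv:2505.15987.
\end{list}}

\appendix

\section{Stationary densities}

We need estimates that are uniform in the shift. Consider smooth drifts whose derivatives of order at least one are bounded, and which satisfy
\begin{equation}\label{H}
|b(0)|\le C_0,\qquad x^tQb(x)\le C_0-\kappa|x|^2 .
\end{equation}
Assumption~\ref{as:stable} implies \eqref{H} after a change of constants. In Lemmas~\ref{lem:basic} and~\ref{lem:key}, constants depend on the system only through $d,A,Q,\kappa,C_0$ and the bounds on the derivatives. We write
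\[
Lf=A:\nabla^2f+b\cdot\nabla f,\qquad L^*f=A:\nabla^2f-\dv(bf),\qquad \rho(x)=x^tQx .
\]

\begin{lemma}\label{lem:basic}
Under \eqref{H} there is a unique stationary distribution. Its density $q$ is smooth and positive, and $L^*q=0$. With $\ell=\log q$:
\begin{enumerate}[(a)]
\item $|\nabla^kq(x)|\le C_k\jx^kq(x)$ for every $k$;
\item $-C\jx^2\le\ell(x)\le C-c|x|^2$, where $c>0$;
\item for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\nabla^2\ell(x)\succeq-(\varepsilon|x|^2+C_\varepsilon)I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\delta>0$,
\[
Le^{\delta\rho}=\delta e^{\delta\rho}\big(2\tr(AQ)+4\delta x^tQAQx+2x^tQb\big)\le C-e^{\delta\rho}.
\]
For a nondegenerate diffusion with smooth coefficients, this Lyapunov inequality gives a unique stationary distribution, with a smooth positive density satisfying $L^*q=0$ and $\int e^{\delta\rho}q\le C$ (Khasminskii, 2012, Chapter 4; Bogachev et al., 2015, Chapters 2--4).

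(a) The positive function $U(z)=q(x+z/\jx)/q(x)$ has $U(0)=1$ and solves
\begin{equation}\label{resc}
A:\nabla^2U-\jx^{-1}b(x+z/\jx)\cdot\nabla U-\jx^{-2}(\dv b)(x+z/\jx)\,U=0 .
\end{equation}
On any fixed ball, the coefficients and their derivatives are bounded uniformly in $x$. Harnack's inequality and the interior Schauder estimates (Gilbarg and Trudinger, 2001, Theorem 8.20 and Chapter 6) therefore bound $U$ and its derivatives on any fixed ball. Evaluation at $z=0$ gives (a).

(b) By the moment bound, a fixed ball has probability at least $1/2$, so it contains a point where $q\ge c$. Integrating $|\nabla\ell|\le C\jx$ from that point gives the lower bound. The same gradient bound gives $q(x)\le C\jx^d\int_{|z-x|\le1/\jx}q(z)\,dz$, and the moment bound yields the upper bound.

(c) Suppose that the claim fails for some $\varepsilon$. Then there are drifts $b_n$ in the class and points $x_n$ at which $\nabla^2\ell_n$ has an eigenvalue below $-\varepsilon|x_n|^2-n$. By (a), $|x_n|\to\infty$. Along a subsequence, the functions $U_n$ in \eqref{resc} converge locally in $C^2$ to a function $U>0$ with
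\[
A:\nabla^2U-\beta\cdot\nabla U=0\quad\text{on }\R^d,\qquad|\nabla U|\le CU .
\]
Here $\beta$ is a constant vector, because the $b_n$ are uniformly Lipschitz. The matrix $\nabla^2\log U(0)$ has an eigenvalue at most $-\varepsilon$.

Since $U$ and $\nabla U$ grow at most exponentially, It\^o's formula gives $U(z)=E\,U(z-s\beta+(2A)^{1/2}W(s))$ for all $s>0$. Thus $U(z)\exp\{z^t(2sA)^{-1}z/2\}$ is the Laplace transform of a positive measure and is log-convex. Hence $\nabla^2\log U\succeq-(2sA)^{-1}$. Letting $s\to\infty$ gives a contradiction.
\end{proof}

By (b) and a cutoff argument, \eqref{inv} extends to smooth $\varphi$ that grow at most exponentially together with their first two derivatives. The same holds for the equations of a plausible candidate.

\begin{lemma}\label{lem:an}
Under Assumption~\ref{as:stable}, the map $\theta\mapsto q_\theta$ is real analytic from $\R^d$ to $C^k(D)$, for every $k$ and every closed ball $D$.
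\end{lemma}

\begin{proof}
Let $X(t)$ be the unshifted process. On the Banach space of Borel functions with norm $\sup|f(x)|/\jx^2$, define for $\theta\in\mathbb C^d$
\[
P_\theta f(x)=E_x\big[f(X(1))\exp\{\theta^t(2A)^{-1/2}W(1)-\theta^tA^{-1}\theta/4\}\big].
\]
By the Cauchy--Schwarz inequality and $E_x\langle X(1)\rangle^4\le C\jx^4$, this is an entire family of bounded operators. For real $\theta$, Girsanov's theorem identifies $P_\theta$ with the transition operator of the shifted process. That operator has a positive continuous kernel and satisfies $P_\theta\rho\le\lambda\rho+C$ with $\lambda<1$. Its powers therefore converge geometrically in operator norm to the rank-one projection $f\mapsto\int fq_\theta$ (Meyn and Tweedie, 2009, Theorem 16.0.1). So $1$ is an isolated simple eigenvalue.

Near a real $\theta_0$, the Riesz projection $\Pi_\theta$ along a small circle around $1$ is holomorphic and has rank one. Thus $\mu_\theta(f)=(\Pi_\theta f)(0)$, $f\in C_c(\R^d)$, is a holomorphic family of finite measures that equals $q_\theta\,dx$ for real $\theta$. By the identity theorem, $L^*\mu_\theta=\theta\cdot\nabla\mu_\theta$ in distributions for complex $\theta$ as well. Interior elliptic regularity shows that the $\mu_\theta$ have smooth densities, bounded in every $C^k(D)$ locally uniformly in $\theta$. Their mollifications are holomorphic with values in $C^k(D)$ and converge there locally uniformly in $\theta$. The limit is therefore holomorphic.
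\end{proof}

\begin{lemma}\label{lem:span}
Let $g:\R^d\times V\to\R^N$ be continuous, and analytic in its second argument. For almost every $(\theta^1,\dots,\theta^N)\in V^N$, the following holds at almost every $x$: the vectors $g(x,\theta^1),\dots,g(x,\theta^N)$ have the same span as $\{g(x,\theta):\theta\in V\}$.
\end{lemma}

\begin{proof}
Fix $x$ and let $r$ be the dimension of the latter span. The Gram determinant of $g(x,\theta^1),\dots,g(x,\theta^r)$ is analytic and not identically zero, so it vanishes only on a null set. The set of pairs of a point and a design at which the spans differ is Borel, since both dimensions are lower semicontinuous. Fubini's theorem completes the proof.
\end{proof}

\section{Bounds on the score}

Write $\xi=\nabla\ell$. We work with the generator of the time-reversed process,
\[
\Rev f=L^*(fq)/q=A:\nabla^2f+(2A\xi-b)\cdot\nabla f .
\]
Let $Z$ be the diffusion with this generator, started at $x$. By Lemma~\ref{lem:basic}(a), its drift is smooth and grows at most linearly. Hence $E|Z_s|^k\le C_{k,T}\jx^k$ for $s\le T$, and Dynkin's formula
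\[
Ef(Z_s)=f(x)+\int_0^sE\,\Rev f(Z_r)\,dr
\]
holds whenever $f$ and its first two derivatives grow polynomially. By Lemma~\ref{lem:basic}, this covers all functions used below. Put
\[
H=\nabla^2q/q=\nabla^2\ell+\xi\xi^t,\qquad u=A:H .
\]
The equation $L^*q=0$ gives
\begin{equation}\label{ids}
u=b\cdot\xi+\dv b,\qquad\Rev\ell=\xi^tA\xi+\dv b .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:score}}

\begin{lemma}\label{lem:key}
Under \eqref{H}, we have $b(x)\cdot\xi(x)\ge c|x|^2-C$ for all $x$, where $c>0$.
\end{lemma}

\begin{proof}
By \eqref{ids} it is enough to prove the bound for $u$. For a suitable $T\ge1$, we bound
\[
J=\int_0^TE\big[(\xi^tA\xi)(Z_s)\big]\,ds
\]
from below in terms of $|x|^2$, and from above in terms of $u(x)$.

\emph{Lower bound.} For a large enough constant $K$, condition \eqref{H} and Young's inequality give
\begin{equation}\label{Rrho}
\Rev\rho=2\tr(AQ)+4x^tQA\xi-2x^tQb\ge\kappa|x|^2-K\xi^tA\xi-C .
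\end{equation}
Enlarge $K$ so that $\Psi=\rho+K\ell$ satisfies $-C\jx^2\le\Psi\le C$, which is possible by Lemma~\ref{lem:basic}(b). By \eqref{ids} and \eqref{Rrho}, $\Rev\Psi\ge\kappa|x|^2-C$. Dynkin's formula for $\Psi$ therefore yields
\[
\int_0^TE\rho(Z_s)\,ds\le C_*(|x|^2+T),
\]
with $C_*$ independent of $T$. Dynkin's formula for $\rho$ and \eqref{Rrho} give $E\rho(Z_s)\ge\rho(x)-KJ-CT$ for all $s\le T$. Together,
\[
KJ\ge\rho(x)-C_*|x|^2/T-C_*-CT .
\]
Fix $T$ such that $C_*/T\le\lambda_{\min}(Q)/2$. Then
\begin{equation}\label{Jlow}
J\ge c|x|^2-C .
\end{equation}

\emph{Upper bound.} Let $\varepsilon\in(0,1)$ and $\nu(x)=\varepsilon|x|^2+C_\varepsilon$, with $C_\varepsilon\ge1$ from Lemma~\ref{lem:basic}(c). Constants without the subscript $\varepsilon$ do not depend on it. We have $H+\nu I\succeq\xi\xi^t\succeq0$. The norm of a positive semidefinite matrix $N$ is at most a constant times $A:N$. Hence
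\begin{equation}\label{psd}
\xi^tA\xi\le u+\nu\tr A,\qquad1+|\xi|+|H|\le C_1u+C_2\nu ,
\end{equation}
with $C_1,C_2>0$. Let $\Delta_A=A:\nabla^2$. Since $\Delta_AL^*q=0$,
\[
q\,\Rev u=L^*\Delta_Aq=\dv\big(\Delta_A(bq)-b\,\Delta_Aq\big)=\sum_j\partial_j\big(q\,\Delta_Ab_j+2\nabla b_j^tA\nabla q\big).
\]
The right-hand side is a combination of $q$ and its first two derivatives with bounded coefficients. By \eqref{psd}, $\Rev u\le C_3u+C_4\nu$. Gronwall's inequality for $s\mapsto Eu(Z_s)$ gives
\[
Eu(Z_s)\le e^{C_3s}u(x)+C(\varepsilon|x|^2+C_\varepsilon)\qquad\text{for }s\le T .
\]
The first inequality in \eqref{psd} now shows that $J\le C(u(x)_++\varepsilon|x|^2+C_\varepsilon)$.

Compare this with \eqref{Jlow} and fix a small $\varepsilon$. We obtain $u(x)_+\ge c|x|^2-C$. This proves the claim outside a fixed ball. Inside the ball, $u$ is bounded by Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:score}]
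By \eqref{diss}, the field $Q(b+tv)$ points inwards on large spheres. Brouwer's theorem gives a point $z_t$ with $b(z_t)+tv=0$. The recentred drift $y\mapsto b(y+z_t)+tv$ satisfies \eqref{H}, with constants independent of $t$.

Fix $x$. We have $b(x)-b(z_t)=b(x)+tv$. The Lipschitz property and \eqref{diss} therefore give $ct\le|x-z_t|\le Ct$ for large $t$. Lemmas~\ref{lem:basic}(a) and~\ref{lem:key}, applied at $y=x-z_t$, yield
\[
|\xi_{tv}(x)|\le Ct,\qquad(b(x)+tv)\cdot\xi_{tv}(x)\ge ct^2-C .
\]
Hence $v\cdot\xi_{tv}(x)\ge ct-C$ for large $t$, with constants depending on $x$ and $v$.
\end{proof}

\subsection{Systems with bounded interactions}

Under Assumption~\ref{as:sat}, let $\Sigma$ solve $B\Sigma+\Sigma B^t+2A=0$ and put $P=\Sigma^{-1}$.

\begin{lemma}\label{lem:tail}
Under Assumption~\ref{as:sat}, $|\xi(x)+Px|\le C\jx^{2/3}$. The constant depends only on $A$, $B$ and the bounds on $F$ and its derivatives.
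\end{lemma}

\begin{proof}
The stationary process satisfies $X(0)=G+\int_0^\infty e^{sB}F(X(-s))\,ds$ with $G\sim\mathcal N(0,\Sigma)$. So $|X(0)-G|\le r$ for a constant $r$, and
\[
\Pr(|G-x|\le1)\le\Pr(|X(0)-x|\le r+1)\le\Pr(|G-x|\le2r+1).
\]
Both log-densities vary by $O(\jx)$ on these balls. Therefore $w(x)=\ell(x)+x^tPx/2$ is $O(\jx)$.

Let $\eta=\nabla w=\xi+Px$. From \eqref{ids} and $PB+B^tP=-2PAP$,
\[
\Rev w=\xi^tA\xi+\dv b+\tr(AP)+(2A\xi-Bx-F)\cdot Px=\eta^tA\eta+O(\jx).
\]
Dynkin's formula gives $\int_0^1E|\eta(Z_s)|^2ds\le C\jx$. Next, $\Rev\xi_i=L^*(\partial_iq)/q=\dv(q\,\partial_ib)/q$ and $\Rev x=2A\xi-b$ are both $O(\jx)$. Thus $|\eta(x)|\le E|\eta(Z_s)|+Cs\jx$ for $s\le1$. Averaging over $s\in[0,\tau]$ and using the Cauchy--Schwarz inequality,
\[
|\eta(x)|\le C(\jx/\tau)^{1/2}+C\tau\jx .
\]
Take $\tau=\jx^{-1/3}$.
\end{proof}

We also record when a single environment determines the noise.

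\begin{lemma}\label{lem:noise}
If a candidate is plausible and $\tilde b^e-b^e$ is bounded for some $e$, then $\tilde A=A$.
\end{lemma}

\begin{proof}
Subtract \eqref{inv} from the candidate's equation and take $\varphi(x)=\exp(\zeta\cdot x)$. This gives $|\zeta^t(\tilde A-A)\zeta|\le|\zeta|\sup|\tilde b^e-b^e|$ for all $\zeta\in\R^d$. Let $|\zeta|\to\infty$ along each direction.
\end{proof}

\section{Proofs of Section~\ref{sec:res}}

From here on, $c$ denotes a difference of drifts.

\subsection{Proof of Theorem~\ref{thm:shift}}

\begin{proof}
Let $\mathcal W(x)=\operatorname{span}\{\xi_\theta(x)-\xi_0(x):\theta\in V\}$. Proposition~\ref{prop:score} shows that no nonzero $v\in V$ is orthogonal to $\mathcal W(x)$, that is,
\begin{equation}\label{trans}
\mathcal W(x)^\perp\cap V=\{0\}\qquad\text{for every }x .
\end{equation}
By Lemmas~\ref{lem:an} and~\ref{lem:span}, for almost every design the vectors $\xi_{\theta^e}(x)-\xi_0(x)$, $e=1,\dots,d$, span $\mathcal W(x)$ at almost every $x$. Fix such a design.

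Let $\tilde b$ be a measurable drift of at most linear growth that satisfies the equations, and put $c=\tilde b-b$. Subtracting \eqref{inv} gives
\begin{equation}\label{divfree}
\int c\cdot\nabla\varphi\;q_{\theta^e}=0\qquad\text{for all }\varphi\in C_c^\infty,\ e=0,\dots,d .
\end{equation}
Use the test function $\varphi q_0/q_{\theta^e}$ in environment $e$, and subtract the equation for $\varphi$ in environment $0$. The result is $\int\varphi\,q_0\,c\cdot(\xi_0-\xi_{\theta^e})=0$ for all $\varphi$. Hence
\begin{equation}\label{orth}
c\cdot(\xi_{\theta^e}-\xi_0)=0\quad\text{almost everywhere},\qquad e=1,\dots,d ,
\end{equation}
and so $c(x)\in\mathcal W(x)^\perp$ for almost every $x$. If $V=\R^d$, then \eqref{trans} gives $c=0$.

Now let $V=\uv_1^\perp$. We show that $c^\sharp=\operatorname{sign}(c_1)\,c$ also satisfies \eqref{divfree} for $e=0$. Fix any point $x^*$. By \eqref{trans}, $\mathcal W(x^*)$ and $\uv_1$ together span $\R^d$. There are therefore $\vartheta^2,\dots,\vartheta^d\in V$, not necessarily in the design, such that
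\[
\Phi(x)=\big(x_1,\ \log(q_{\vartheta^2}/q_0)(x),\ \dots,\ \log(q_{\vartheta^d}/q_0)(x)\big)
\]
maps a neighbourhood of $x^*$ diffeomorphically onto an open box. Almost everywhere, $c$ is orthogonal to the gradients of the last $d-1$ components of $\Phi$. For a test function $\psi$ on the box, this gives
\[
\int c\cdot\nabla(\psi\circ\Phi)\,q_0=\int g\,\partial_1\psi,\qquad
\int c^\sharp\cdot\nabla(\psi\circ\Phi)\,q_0=\int|g|\,\partial_1\psi ,
\]
where $g=(c_1q_0/|\det D\Phi|)\circ\Phi^{-1}$. The first integral vanishes for all $\psi$, so $g$ agrees almost everywhere with a function of the last $d-1$ coordinates. The same is then true of $|g|$, and the second integral vanishes. A partition of unity proves the claim about $c^\sharp$.

Since $|c|q_0$ is integrable, a cutoff argument allows the test function $\varphi(x)=x_1$ in the equation for $c^\sharp$. We obtain $\int|c_1|q_0=0$. Thus $c(x)\in V$ almost everywhere, and \eqref{trans} gives $c=0$.
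\end{proof}

The last step extends to curved coordinates an integrability argument that Schwank and Drton (2026a) use along coordinate axes.

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
We construct a system whose likelihood ratios have closed common level curves. A circulation along these curves cannot be detected.

\emph{Step 1: a planar system.} Take $A=I$ on $\R^2$. Let $\gamma$ be the standard Gaussian density and $D$ the open unit disc with centre $z=(1,0)$. Put $\psi(x)=\exp\{-1/(1-|x-z|^2)\}$ on $D$ and $\psi=0$ elsewhere, and let $v=(-\partial_2\psi,\partial_1\psi)/\gamma$. Since $\dv(\gamma v)=0$, the drift $-x+Nv$ has stationary density $\gamma$ for every $N$. Let $q_t$ be its stationary density under the shift $t\uv_1$, and put
\[
f_t=\log(q_t/\gamma),\qquad h_N=\partial_tf_t|_{t=0}.
\]

As in Bogachev and R\"ockner (1995), take $\varphi=f_t$ in \eqref{inv} and integrate by parts. The term containing $v$ equals $N\int\gamma v\cdot\nabla e^{f_t}=0$. What remains is $\int|\nabla f_t|^2q_t=t\int\partial_1f_t\,q_t$, whence $\int|\nabla f_t|^2q_t\le t^2$. Lemma~\ref{lem:an} and Fatou's lemma give $\int|\nabla h_N|^2\gamma\le1$. Differentiating \eqref{inv} at $t=0$ gives
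\begin{equation}\label{lin}
\int\nabla h_N\cdot\nabla\varphi\;\gamma-N\int h_N\,v\cdot\nabla\varphi\;\gamma=\int x_1\varphi\,\gamma,\qquad\varphi\in C_c^\infty .
\end{equation}

After subtraction of constants, which does not affect \eqref{lin}, a subsequence of $h_N$ converges as $N\to\infty$ to some $h$, weakly in $H^1(D)$ and strongly in $L^2(D)$. Dividing \eqref{lin} by $N$ shows that $v\cdot\nabla h=0$, so $h$ is radial about $z$. For a radial, nonnegative and nonzero $\varphi\in C_c^\infty(D)$, the second term in \eqref{lin} vanishes and the right-hand side is positive. So $h$ is not constant.

On a circle we have $\sup g^2\le C\|g\|_{L^2}\|g\|_{H^1}$. Integrate this inequality, for $g=h_N-h$, over radii in compact subintervals of $(0,1)$. It follows that along a further subsequence the convergence is uniform on almost every circle about $z$. We can therefore fix $N$ and two such circles on which $h_N$ takes values in disjoint closed intervals. Let $O$ be the open annulus between them. A horizontal radial segment joining the circles contains a point $x^0\in O$ with
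\begin{equation}\label{ann}
h_N(x^0)\notin h_N(\partial O),\qquad\partial_1h_N(x^0)\ne0 .
\end{equation}

\emph{Step 2: the general case.} A linear change of coordinates reduces the problem to $A=I$ and $\operatorname{span}(\theta^1,\dots,\theta^{d-1})=\uv_2^\perp$. If these shifts do not act on the target, the new coordinate $x_2$ is a multiple of $Y$. Let $b$ be the planar drift of Step 1 in the coordinates $(x_1,x_2)$, with $b_k=-x_k$ for $k\ge3$.

Consider first the shifts $\varepsilon\theta^e$, and put $R_e=\varepsilon^{-1}\log(q_{\varepsilon\theta^e}/q_0)$. By Lemma~\ref{lem:an}, as $\varepsilon\to0$,
\[
R=(R_1,\dots,R_{d-1})^t\longrightarrow\Theta\,(h_N,x_3,\dots,x_d)^t
\]
locally in $C^1$, where $\Theta$ is the invertible matrix with rows $(\theta^e_1,\theta^e_3,\dots,\theta^e_d)$. Define the vector field $\mathbf n$ by $\mathbf n\cdot a=\det(\nabla R_1,\dots,\nabla R_{d-1},a)$. It is divergence-free and orthogonal to every $\nabla R_e$. Let $U=O\times(-1,1)^{d-2}$ and $x^*=(x^0,0,\dots,0)$. By \eqref{ann}, for small $\varepsilon$,
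\[
R(x^*)\notin R(\partial U),\qquad\mathbf n_2(x^*)\ne0 .
\]
Fix such an $\varepsilon$. Both properties persist for nearby designs, again by Lemma~\ref{lem:an}.

Choose a smooth function $\chi$ with $\chi(R(x^*))=1$ whose support is disjoint from $R(\partial U)$. Set $c=\chi(R)\,\mathbf n/q_0$ on $U$ and $c=0$ elsewhere. Then $c\in C_c^\infty$ and $c_2(x^*)\ne0$. On $U$, the fields $cq_0=\chi(R)\mathbf n$ and $cq_{\varepsilon\theta^e}=\chi(R)\exp(\varepsilon R_e)\mathbf n$ are divergence-free. So $b+c$ is plausible.

Finally, the process $\varepsilon X(t/\varepsilon^2)$ has the same $A$, the drift $\varepsilon^{-1}b(x/\varepsilon)$ and the shifts $\theta^e$. This rescaling gives the theorem for the original design.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ko}}

\begin{proof}
Let $\gamma(x)=\exp(-x^tPx/2)$. The matrix $P$ is the same in all environments.

(i) Consider a plausible candidate. Lemma~\ref{lem:noise} gives $\tilde A=A$. For $k\in T_e$, use test functions of $x_k$ alone. They show that the product of $\tilde g^e_k-g^e_k$ with the marginal density of $X^e_k$ is constant. The product is integrable, so $\tilde g^e_k=g^e_k$.

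Let $c=\tilde F-F$ and let $\xi^e$ be the score in environment $e$. The difference between the candidate's equations and \eqref{inv} now reads
\[
\sum_kM_{ek}\,(\partial_kc_k+c_k\xi^e_k)=0\qquad\text{almost everywhere, for all }e\in\E .
\]
In terms of $f=\gamma c$, this is
\[
\sum_kM_{ek}\,\partial_kf_k=-\sum_kM_{ek}\,(\xi^e+Px)_k\,f_k .
\]
Apply a left inverse of $M$ and Lemma~\ref{lem:tail}. On the cube $[-r,r]^d$ with $r\ge1$, we get
\begin{equation}\label{gour}
|\partial_kf_k|\le a\max_l|f_l|\quad\text{almost everywhere, for every }k,\qquad a=Cr^{2/3}.
\end{equation}
On the boundary of the cube, $|f|\le C\exp(-\delta r^2)$ for some $\delta>0$, because $c$ is bounded.

We conclude by the classical weighted estimate for Goursat--Darboux systems. Put $w(x)=\exp\{2a\sum_l(x_l+r)\}$, and let $N$ be the maximum of $\max_l|f_l|/w$ over the cube. Integrate \eqref{gour} in the $k$th direction, starting from the face $x_k=-r$. This gives
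\[
|f_k(x)|\le C\exp(-\delta r^2)+\tfrac12Nw(x),
\]
first on almost every line and then everywhere by continuity. Since $w\ge1$, we have $N\le2C\exp(-\delta r^2)$. Throughout the cube, therefore,
\[
\max_l|f_l(x)|\le2C\exp(4dar-\delta r^2).
\]
As $ar=O(r^{5/3})$, the bound tends to zero for $r\to\infty$. Hence $c=0$.

(ii) Take $F=0$ and $g^e_k=0$, so that the density is proportional to $\gamma$ in every environment. Choose $\lambda\ne0$ with $M\lambda=0$ and a nonzero $G\in C_c^\infty(\R^d)$. Set
\[
\tilde F_k=\frac{\lambda_k}{\gamma}\Big(\prod_{l\ne k}\partial_l\Big)G,\qquad\tilde g^e_k=0,\qquad\tilde A=A .
\]
Then $\sum_kM_{ek}\partial_k(\gamma\tilde F_k)=(M\lambda)_e\,\partial_1\cdots\partial_dG=0$, so the candidate is plausible. If $\lambda_k\ne0$, the function $\tilde F_k$ is nonzero and has compact support. It therefore depends on every coordinate.
\end{proof}

\section{Proof of Theorem~\ref{thm:hidden}}

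\begin{proof}
(i) Put $H_\theta=\nabla^2q_\theta/q_\theta$. The pair $(\xi_\theta-\xi_0,\,H_\theta-H_0)$ takes values in a space of dimension $d(d+3)/2$. Fix a design for which the conclusion of Lemma~\ref{lem:span} holds for this pair. For a plausible candidate, let $c=\tilde b-b$, which is Lipschitz. For $\theta=\theta^0,\dots,\theta^m$ we have
\begin{equation}\label{jet}
(\tilde A-A):H_\theta-c\cdot\xi_\theta-\dv c=0\qquad\text{almost everywhere.}
\end{equation}
Subtracting the equation for $\theta=0$ leaves a linear relation for the pair above. By the choice of design, \eqref{jet} therefore holds for every $\theta\in\R^d$.

Multiply \eqref{jet} by $x_kq_\theta$ and integrate by parts. This gives $\int c\,q_\theta=0$ for every $\theta$. Given $z\in\R^d$, take $\theta=-b(z)$. The shifted drift, recentred at $z$, satisfies \eqref{H} with constants independent of $z$. By Lemma~\ref{lem:basic}(b),
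\[
|c(z)|=\Big|\int(c(z)-c(x))\,q_\theta(x)\,dx\Big|\le\operatorname{Lip}(c)\int|x-z|\,q_\theta(x)\,dx\le C .
\]
So $c$ is bounded, and Lemma~\ref{lem:noise} gives $\tilde A=A$. Now \eqref{jet} shows that, at almost every point, $c\cdot(\xi_\theta-\xi_0)=0$ for all $\theta$. Proposition~\ref{prop:score} yields $c=0$.

(ii) For a plausible candidate, $c=\tilde b-b$ is bounded, so $\tilde A=A$ by Lemma~\ref{lem:noise}. Put $\delta^e=\tilde\theta^e-\theta^e$. Almost everywhere,
\[
\dv c+c\cdot\xi_0=0,\qquad\dv c+(c+\delta^e)\cdot\xi_{\theta^e}=0 .
\]
Thus $\delta^e\cdot\xi_{\theta^e}=c\cdot(\xi_0-\xi_{\theta^e})$. Lemma~\ref{lem:tail} applies to $F$ and to $F+\theta^e$, and gives $\delta^e\cdot Px=O(\jx^{2/3})$. Hence $\delta^e=0$. For designs in $V^d$, Theorem~\ref{thm:shift} completes the proof.

It remains to treat $\theta^j=t_j\uv_j$. Under a shift $\theta$, the process $X+B^{-1}\theta$ has drift $By+F(y-B^{-1}\theta)$. The constant in Lemma~\ref{lem:tail} is not affected by translations of $F$. For fixed $x$, therefore,
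\[
\xi_\theta(x)=-PB^{-1}\theta+O(|\theta|^{2/3})\qquad\text{as }|\theta|\to\infty .
\]
The determinant of the vectors $\xi_{t_j\uv_j}(x)-\xi_0(x)$, $j=1,\dots,d$, is thus nonzero when all $t_j$ are equal and large. It is analytic in $t$. By Fubini's theorem, for almost every $t$ it is nonzero at almost every $x$. Equation \eqref{orth} then gives $c=0$.
\end{proof}

\end{document}
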